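\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{{\bf\Large On the least action property of mass constrained minimizers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\small
For a general nonlinearity and every $N\geq1$, Jeanjean and Lu showed that a
minimizer of
\[
  I(u):=\frac12\int_{\R^N}|\nabla u|^2dx-\int_{\R^N}F(u)\,dx
\]
at prescribed $L^2$ norm has least action among the nontrivial solutions of its
Euler--Lagrange equation, and that every least action solution of that equation
is such a minimizer. We give a short proof of both statements. It uses one test
function in place of a mountain pass path, treats all $N\geq2$ together, and
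needs no classification of solutions when $N=1$. We also show that the Lipschitz
hypothesis made for $N=1$ can be dropped from the first statement but not from
the second.}

\section{Introduction}\label{sect:intro}

Let $N\geq1$, $f\in C(\R,\R)$ and $F(t):=\int_0^tf(\tau)\,d\tau$. To the energy
\[
  I(u):=\frac12\int_{\R^N}|\nabla u|^2dx-\int_{\R^N}F(u)\,dx
\]
and to a mass $m>0$ we attach the problem
\begin{equation}\tag{$\mathrm{Inf}_m$}\label{eq:Inf}
  E_m:=\inf_{u\in S_m}I(u),\qquad
  S_m:=\Big\{u\in H^1(\R^N)~\Big|~\int_{\R^N}u^2dx=m\Big\}.
\end{equation}
We work under two conditions, which make $I$ of class $C^1$ on $H^1(\R^N)$.
\begin{itemize}
  \item[$(h1)$] $f(t)=o(t)$ as $t\to0$.
  \item[$(h2)$] As $|t|\to\infty$, one has $f(t)=O(|t|^{\frac{N+2}{N-2}})$ if
  $N\geq3$, and $f(t)=o(e^{\alpha t^2})$ for every $\alpha>0$ if $N=2$. Nothing
  is required if $N=1$.
\end{itemize}
The minimizers of \eqref{eq:Inf} are known as energy ground states. Each
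minimizer $v$ has a Lagrange multiplier $\mu=\mu(v)\in\R$, for which it is a weak
solution of
\begin{equation}\tag{$Q_\mu$}\label{eq:Q}
  -\Delta u=f(u)-\mu u,\qquad u\in H^1(\R^N).
\end{equation}
This equation carries a second notion of ground state.

\begin{definition}
The action associated with \eqref{eq:Q} is
\[
  J_\mu(u):=I(u)+\frac12\mu\int_{\R^N}u^2dx,
\]
and $A_\mu$ denotes its infimum over the nontrivial solutions of \eqref{eq:Q}. A
nontrivial solution $w$ with $J_\mu(w)=A_\mu$ is called a least action solution.
\end{definition}

Least action solutions can fail to be energy ground states, see \cite{CKS}. The
opposite implication was proved by Dovetta, Serra and Tilli \cite{DST} when a
Nehari manifold is available, and by Jeanjean and Lu \cite[Theorem 1.6]{JL} for
general nonlinearities on $\R^N$. More recently, Cingolani, Gallo and Tanaka
\cite{CGT} related the masses of positive radial least action solutions, for
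$N\geq2$, to the one-sided derivatives of the least action level. Mederski and
Zeng \cite{MZ} compared the two notions for the Born--Infeld operator, when
$N\geq3$ and $f(t)/|t|$ is increasing.

Our aim is a simpler proof of the theorem of Jeanjean and Lu, which we state in
the following form.

\begin{theorem}\label{thm:main}
Let $N\geq1$ and let $f\in C(\R,\R)$ satisfy $(h1)$ and $(h2)$. If $N=1$, let $f$
also be locally Lipschitz. Suppose that $m>0$, that $v$ is a minimizer of
\eqref{eq:Inf}, and that $\mu=\mu(v)$. Then:
\begin{itemize}
  \item[$(i)$] $\mu>0$, $v$ is a least action solution of \eqref{eq:Q}, and
  $A_\mu=E_m+\frac12\mu m$;
  \item[$(ii)$] every least action solution $w$ of \eqref{eq:Q} belongs to $S_m$
  and satisfies $I(w)=E_m$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.6]{JL} it is further assumed that
\begin{equation}\label{eq:extra}
  \limsup_{|t|\to\infty}\frac{f(t)t}{|t|^{2+4/N}}\leq0,\qquad \sup_{\R}F>0,
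\end{equation}
and $m$ is restricted to the range in which \eqref{eq:Inf} has a minimizer. These
assumptions concern the existence of $v$, and we shall not use them. Thus Theorem
\ref{thm:main} contains the whole of that result.
\end{remark}

Both items are read off from a single inequality and its case of equality.

\begin{lemma}\label{lemma:key}
Let $N$ and $f$ be as in Theorem \ref{thm:main}, let $\mu\in\R$, and let $w$ be a
nontrivial solution of \eqref{eq:Q}. Then $J_\mu(w)>0$, and for every $m>0$
\begin{equation}\label{eq:key}
  J_\mu(w)\geq E_m+\frac12\mu m,
\end{equation}
with strict inequality unless $w\in S_m$.
\end{lemma}

As in \cite{DST,JL}, we obtain \eqref{eq:key} by turning $w$ into a function $u$
of mass $m$ without raising the action. In \cite[Lemma 1.8]{JL}, which builds on
\cite{BJT,JT,JT2}, this is done along a mountain pass path through $w$ on which
the mass increases, and on which the action is \emph{strictly} below $J_\mu(w)$
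outside any prescribed neighbourhood of $w$. For $N\geq3$ the dilations of $w$
form such a path, and most of the work in \cite{JL} goes into the other two
dimensions. For $N=2$ the path is assembled from seven pieces, each a dilation or
a change of amplitude. For $N=1$ the solutions are first classified, and then a
quartic cap is fitted at the extremum of $w$.

Our observation is that no strict decrease has to be built in. If equality holds
in \eqref{eq:key}, then $u$ is itself a minimizer of \eqref{eq:Inf}. It therefore
satisfies an Euler--Lagrange equation besides the equation inherited from $w$,
and the two are compatible only when $u$ is a translate of $w$. So deformations
which leave the action constant are good enough. For every $N\geq2$ we dilate
$w$. For $N=1$ we cut out its middle part or insert a constant piece.

These test functions have clear antecedents. For $N\geq3$ ours is the one used in
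\cite{JL}, and the computation of its action is classical, see \cite{BL,JT}. For
$N=1$ it is the sliding profile of \cite{JL} with the cap removed. Applying the
Euler--Lagrange equation to a competitor which ties with a minimizer is a
familiar device in proofs of symmetry, see Lopes \cite{Lo} and Mari\c{s}
\cite{Ma}. What we add is that this device makes the constructions for $N=1,2$
unnecessary. We do not recover the mountain pass paths themselves, which have
other uses.

The Lipschitz condition enters only in the last step of the proof of Lemma
\ref{lemma:key}. This leads to the following complement, which is not needed for
Theorem \ref{thm:main}.

\begin{theorem}\label{thm:1D}
Let $N=1$.
\begin{itemize}
  \item[$(i)$] Theorem \ref{thm:main} $(i)$ holds for every $f\in C(\R,\R)$
  satisfying $(h1)$.
  \item[$(ii)$] There is $f\in C(\R,\R)$ satisfying $(h1)$ and \eqref{eq:extra}
  for which Theorem \ref{thm:main} $(ii)$ fails at every mass $m\geq8$.
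\end{itemize}
\end{theorem}

Section \ref{sect:LA} contains the proofs of Lemma \ref{lemma:key} and Theorem
\ref{thm:main}, and Section \ref{sect:NL} that of Theorem \ref{thm:1D}.

\medskip\noindent
{\bf Notations.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$,
$t_+:=\max\{t,0\}$, and $G_\mu(t):=F(t)-\frac12\mu t^2$, so that
$J_\mu(u)=\frac12\|\nabla u\|_2^2-\int_{\R^N}G_\mu(u)\,dx$.

\section{Least action property}\label{sect:LA}

When $N\geq2$ we use the Pohozaev identity \cite[Proposition 1]{BL}: under $(h1)$
and $(h2)$, every solution $w$ of \eqref{eq:Q} satisfies
\begin{equation}\label{eq:Poh}
  \int_{\R^N}G_\mu(w)\,dx=\frac{N-2}{2N}\|\nabla w\|_2^2 .
\end{equation}
Its standard derivation is recalled in Remark \ref{rmk:Poh}.

\bigskip\noindent
{\bf Proof of Lemma \ref{lemma:key}.} We shall check that $J_\mu(w)>0$ and find
$u\in S_m$ such that
\begin{itemize}
  \item[$(a)$] $J_\mu(u)\leq J_\mu(w)$;
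  \item[$(b)$] if $u$ solves $(Q_\lambda)$ for some $\lambda\in\R$, then $u$ is a
  translate of $w$.
\end{itemize}
This is enough. Indeed, $(a)$ gives
\[
  J_\mu(w)\geq I(u)+\frac12\mu m\geq E_m+\frac12\mu m.
\]
If equality holds throughout, then $u$ is a minimizer of \eqref{eq:Inf} and so
solves some $(Q_\lambda)$. By $(b)$, it follows that $w\in S_m$.

\medskip
{\bf Case $N\geq2$.} Let $u:=w(\cdot/t)$, where $t>0$ is given by
$t^N\|w\|_2^2=m$. By \eqref{eq:Poh},
\[
  J_\mu(u)=\Big(\frac12t^{N-2}-\frac{N-2}{2N}t^N\Big)\|\nabla w\|_2^2
  \leq\frac1N\|\nabla w\|_2^2=J_\mu(w),
\]
since the bracket has derivative $\frac{N-2}{2}t^{N-3}(1-t^2)$ and hence is
maximal at $t=1$. This proves $(a)$ and $J_\mu(w)>0$.

By its definition, $u$ satisfies $-t^2\Delta u=f(u)-\mu u$. If it also solves
$(Q_\lambda)$, we subtract the two equations and take the Fourier transform:
\[
  \big((t^2-1)|\xi|^2+\mu-\lambda\big)\,\widehat u(\xi)=0
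  \qquad\text{for a.e. }\xi\in\R^N.
\]
For $t\neq1$ the first factor vanishes only on a null set, which would force
$u=0$. Hence $t=1$ and $(b)$ holds.

\medskip
{\bf Case $N=1$.} Here $w$ is of class $C^2$ and tends to $0$ at infinity. The
function $\frac12|w'|^2+G_\mu(w)$ is constant by the equation, and it is
integrable. Therefore
\begin{equation}\label{eq:first}
  \frac12|w'|^2+G_\mu(w)=0\qquad\text{on }\R,
\end{equation}
and $J_\mu(w)=\int_\R|w'|^2dx>0$. The statement of the lemma is unchanged if $w$
is translated or reflected. So we may assume that $|w|$ is maximal at $0$, whence
$w(0)\neq0$ and $w'(0)=0$, and that
\[
  2\int_0^\infty|w'|^2dx\leq J_\mu(w).
\]
Let $W:=w$ on $[0,\infty)$ and $W:=w(0)$ on $(-\infty,0)$. Since $w'(0)=0$, the
function $W$ is of class $C^1$ and also satisfies \eqref{eq:first}. The continuous
function $s\mapsto2\int_s^\infty W^2dx$ tends to $\infty$ as $s\to-\infty$ and to
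$0$ as $s\to\infty$, so it equals $m$ at some $s\in\R$. Then
\[
  u(x):=W(|x|+s)
\]
belongs to $S_m$, and $(a)$ follows from
\[
  J_\mu(u)=2\int_s^\infty\Big(\frac12|W'|^2-G_\mu(W)\Big)dx
  =2\int_s^\infty|W'|^2dx\leq2\int_0^\infty|w'|^2dx\leq J_\mu(w).
\]

Suppose that $u$ solves $(Q_\lambda)$. On the half-line $x\geq\max\{0,-s\}$ it
coincides with $w(\cdot+s)$, which solves \eqref{eq:Q}, and so $(\lambda-\mu)u=0$
there. As $u$ takes all of its values on this half-line and $u\not\equiv0$, we
get $\lambda=\mu$. Thus $u$ and $w(\cdot+s)$ solve the same ordinary differential
equation on $\R$ and agree on a half-line. Since $f$ is locally Lipschitz, they
agree everywhere, and $(b)$ holds. \hfill$\square$

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:main}.} The minimizer $v$ is a nontrivial solution
of \eqref{eq:Q} with $J_\mu(v)=E_m+\frac12\mu m$. By \eqref{eq:key} it is a least
action solution, and $A_\mu=E_m+\frac12\mu m$. Any least action solution $w$ then
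gives equality in \eqref{eq:key}. Hence $w\in S_m$ and
$I(w)=A_\mu-\frac12\mu m=E_m$.

Only the sign of $\mu$ is left. Fix a bounded $\varphi\in S_m$ and set
$\varphi_\varepsilon:=\varepsilon^{N/2}\varphi(\varepsilon\,\cdot)\in S_m$. Both
$\|\nabla\varphi_\varepsilon\|_2$ and $\|\varphi_\varepsilon\|_\infty$ tend to $0$
with $\varepsilon$. Since $F(t)=o(t^2)$ at $0$, we get
$I(\varphi_\varepsilon)\to0$ and so $E_m\leq0$. As $J_\mu(v)>0$ by Lemma
\ref{lemma:key}, we conclude that $\frac12\mu m=J_\mu(v)-E_m>0$. \hfill$\square$

\begin{remark}\label{rmk:Poh}
For completeness, here is why \eqref{eq:Poh} holds for all $N\geq2$ and
$\mu\in\R$. First, $G_\mu'(w)\in L^p_{loc}$ for all $p<\infty$. For $N=2$ this
follows from $(h2)$ and Trudinger's inequality. For $N\geq3$ it follows from the
Brezis--Kato lemma \cite[Lemma B.3]{St}: an $H^1_{loc}$ solution of
$-\Delta w=Vw$ with $V\in L^{N/2}_{loc}$ lies in $L^p_{loc}$ for all $p<\infty$.
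In our case $|V|\leq C(1+|w|^{4/(N-2)})$. Hence $w\in W^{2,p}_{loc}$ for all
$p<\infty$. With $L:=\frac12|\nabla w|^2-G_\mu(w)\in L^1(\R^N)$, the equation
gives
\[
  \operatorname{div}X=|\nabla w|^2-NL,\qquad
  X:=(x\cdot\nabla w)\nabla w-Lx.
\]
Test this with $\chi(\cdot/R)$, where $\chi\in C_c^\infty(\R^N)$ equals $1$ near
$0$, and let $R\to\infty$. Since $|X|/|x|\in L^1(\R^N)$, we obtain
$\int_{\R^N}(|\nabla w|^2-NL)\,dx=0$, which is \eqref{eq:Poh}.
\end{remark}

\section{Non-Lipschitz nonlinearities}\label{sect:NL}

Without uniqueness for the Cauchy problem, inserting a constant piece into a
solution may produce another solution. The example below is built on this.

\bigskip\noindent
{\bf Proof of Theorem \ref{thm:1D}.} $(i)$ In Section \ref{sect:LA} the Lipschitz
condition was used only for property $(b)$. The inequalities $J_\mu(w)>0$ and
\eqref{eq:key} do not depend on $(b)$, and Theorem \ref{thm:main} $(i)$ used no
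other part of Lemma \ref{lemma:key}.

\medskip
$(ii)$ Let $f:=F'$, where
\[
  F(t):=\frac12t^2-\frac12h(t)^2,\qquad h(t):=|t|\,(1-t^2)_+^{3/4}.
\]
Then $f$ is continuous, $f(t)=O(|t|^3)$ at $0$, $f(t)=t$ for $|t|\geq1$, and
$F(1)=\frac12$. So $(h1)$ and \eqref{eq:extra} hold. Moreover $G_1=-\frac12h^2$.

The function $1/h$ on $(0,1)$ is integrable near $1$ but not near $0$. We may
therefore define $W:\R\to(0,1]$ by
\[
  W(x)=1\quad\text{for }x\leq0,\qquad
  \int_{W(x)}^1\frac{dt}{h(t)}=x\quad\text{for }x>0.
\]
Then $W\in C^1(\R)$, $W'=-h(W)$ and $W(x)\to0$ as $x\to\infty$. Since
$G_1'(1)=0$, we have $-W''=G_1'(W)$ on both sides of $0$, and hence on $\R$ by
continuity. For $\ell\geq0$ put $w_\ell(x):=W(|x|-\ell)$. The substitution
$t=W(x)$ gives
\[
  \|w_\ell\|_2^2=2\ell+2\int_0^1\frac{t^2}{h(t)}\,dt=2\ell+4,\qquad
  J_1(w_\ell)=\|w_\ell'\|_2^2=2\int_0^1h(t)\,dt=\frac47 .
\]
As $W'(-\ell)=0$, each $w_\ell$ is a solution of $(Q_1)$.

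\smallskip
{\bf Claim.} If $m\geq8$, then $J_1(u)\geq\frac47$ for all $u\in S_m$.

\smallskip
Let $a:=\|u\|_\infty$ and $b:=(1-a^2)_+$. For $|t|\leq a$ we can write
\[
  h(t)^2=k(t)^2+b^{3/2}t^2,\qquad
  k(t):=|t|\big((1-t^2)_+^{3/2}-b^{3/2}\big)^{1/2}.
\]
Since $|u|$ attains the value $a$ and tends to $0$ at both ends of $\R$,
\[
  J_1(u)-\frac12b^{3/2}m=\frac12\int_\R\big(|u'|^2+k(u)^2\big)dx
  \geq\int_\R k(u)|u'|\,dx\geq2\int_0^ak(t)\,dt .
\]
With $y=1-t^2$, the right-hand side equals
\[
  \int_b^1\big(y^{3/2}-b^{3/2}\big)^{1/2}dy
  \geq\int_b^1\frac{y^{3/2}-b^{3/2}}{y^{3/4}}\,dy
  \geq\int_0^1\frac{y^{3/2}-b^{3/2}}{y^{3/4}}\,dy=\frac47-4b^{3/2}.
\]
Thus $J_1(u)\geq\frac47+\frac12(m-8)b^{3/2}$, which proves the claim.

\smallskip
Now let $m\geq8$. By the claim, $v:=w_{(m-4)/2}$ minimizes $J_1$ on $S_m$. It is
therefore a minimizer of \eqref{eq:Inf}, with $\mu(v)=1$, and Item $(i)$ gives
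$A_1=\frac47$. Consequently $w_0$ is a least action solution of $(Q_1)$, while its
mass is $4\neq m$. \hfill$\square$

\end{document}
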